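\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem*{assumption}{Assumption (A)}
\def\bE{\mathbb E}\def\bP{\mathbb P}\def\bR{\mathbb R}\def\bZ{\mathbb Z}
\def\al{\alpha}\def\e{\varepsilon}\def\ind{\mathbf 1}\def\dd{\mathrm d}
\def\sw{\mathsf w}\def\sn{\mathsf n}
\def\cN{\mathcal N}\def\cM{\mathcal M}\def\cZ{\mathcal Z}

\begin{document}

\title[Pinning on the Weinrib--Halperin line]{On the correlated pinning model on the Weinrib--Halperin line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pinning model with return exponent $\al$ in a Gaussian environment with covariance of order $n^{2H-2}$, in the marginal case $\al+H=1$ and without Wick ordering. At inverse temperatures of order $(\log N)^{-1/2}$, the partition function undergoes a transition at an explicit constant, below which it has an explicit log-normal limit. In the critical window, the point-to-point partition functions converge to a non-trivial random measure, which is a function of the limiting fractional noise.
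\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Li, Song, Wei and Zhang \cite{LSWZ} obtained the scaling limit of the partition function of a pinning model with long-range correlated disorder when $\al+H>\frac32$. The prediction of \cite{WH83} places the boundary of disorder relevance at $\al+H=1$. We prove that disordered scaling limits exist on this boundary itself, so that disorder is marginally relevant there in the sense of \cite{CSZa,CSZb}.

\subsection{The disordered pinning model}

Let $\tau$ be a recurrent renewal process started at $0$, with
\[
K(n):=\bP_\tau(\tau_1=n)=L(n)n^{-1-\al}>0\quad(n\ge1),\qquad \bar K(n):=\bP_\tau(\tau_1>n).
\]
Let $(\omega_n)_{n\in\bZ}$ be an independent centered stationary Gaussian sequence, with law $\bP$ and covariance $\gamma(n)\sim|n|^{2H-2}$. The free and point-to-point partition functions are
\[
Z_{N,\beta}^{\omega,h}=\bE_\tau\Big[e^{\sum_{n=1}^N(\beta\omega_n+h)\ind_{\{n\in\tau\}}}\Big],\qquad
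Z_\beta^{\omega,h}(a,b)=\bE_\tau\Big[e^{\sum_{n=a}^b(\beta\omega_n+h)\ind_{\{n-a\in\tau\}}}\ind_{\{b-a\in\tau\}}\Big].
\]

\begin{assumption}
$H\in(\frac12,1)$, $\al+H=1$, and $L(n)\to L_\infty\in(0,\infty)$.
\end{assumption}

We assume (A) throughout. Thus $\al\in(0,\frac12)$ and $\gamma(n)\sim|n|^{-2\al}$. By \cite{Don97},
\begin{equation}\label{e:u}
u(n):=\bP_\tau(n\in\tau)\sim c_un^{\al-1},\qquad c_u=\frac{C_\al}{L_\infty},\quad C_\al=\frac{\al\sin(\pi\al)}\pi .
\end{equation}

\subsection{Marginal relevance and the Weinrib--Halperin prediction}

According to \cite{WH83}, disorder should be relevant for $\al+H>1$ and irrelevant for $\al+H<1$. Since the free energy is positive for every $h$ when $H>\frac12$ \cite{Ber13}, this question has been studied through weak-disorder limits, as proposed in \cite{CSZa}. For the original partition function, \cite{LSWZ} proves convergence when $\al+H>\frac32$. For the Wick-ordered version, in which the self-energy of each path is subtracted, it proves convergence when $\al>\frac12$, and for small parameters when $\al=\frac12$. Song, Wang and Wei \cite{SWW} extended the Wick-ordered result to $\al+2H>2$, using the continuum model of \cite{LSWZ2}. None of these conditions is met when $\al+H=1$.

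For i.i.d.\ disorder, the marginal case is $\al=\frac12$. Its relevance was established in \cite{GLT,BL18}, the log-normal limit and its transition in \cite{CSZb}, and the limit in the critical window in \cite{WY}, following \cite{CSZ23}. Log-normality for polymers with critical spatial correlations is proved in \cite{CCD}. In all these models the disorder is independent in time. Our problem is closer to the four-dimensional Anderson model, for which \cite{GR,DS} prove Gaussian fluctuations at small coupling constants.

\subsection{Main results}

With $B$ denoting the Beta function, set
\[
\beta_*^2:=\frac1{2c_u^2B(\al,\al)},\qquad
\sigma_{\hat\beta}^2:=\frac1{2\cos(\pi\al)}\log\frac1{1-\hat\beta^2},\qquad
\mathsf E_\al(z):=\sum_{j\ge0}\frac{z^j}{\Gamma(1+\al j)}.
\]

\begin{theorem}\label{thm1}
Assume (A). There are functions $h_c(\beta)=O(\beta^2)$ and $\xi(\beta)$, defined for small $\beta>0$, with
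\begin{equation}\label{e:xi}
\lim_{\beta\to0}\beta^2\log\xi(\beta)=\beta_*^2,
\end{equation}
such that the following holds for $\beta_N\sim\hat\beta\beta_*/\sqrt{\log N}$ and every $\hat h\in\bR$.

\textbf{Case (1):} If $0<\hat\beta<1$ and $h_N=h_c(\beta_N)+\hat hL_\infty N^{-\al}$, then, with $\mathsf G$ standard normal,
\[
Z_{N,\beta_N}^{\omega,h_N}\overset{(d)}\longrightarrow
\mathsf E_\al\bigg(\frac{C_\al\Gamma(\al)\hat h}{(1-\hat\beta^2)^{1/2}}\bigg)\exp\Big(\sigma_{\hat\beta}\mathsf G-\frac12\sigma_{\hat\beta}^2\Big).
\]

\textbf{Case (2):} If $\hat\beta=1$, $N=O(\xi(\beta_N))$ and $h_N=h_c(\beta_N)+\hat h\beta_N\xi(\beta_N)^{-\al}$, then $Z_{N,\beta_N}^{\omega,h_N}\to0$ in probability.
\end{theorem}

In the critical window $N\asymp\xi(\beta)$, a non-trivial limit appears once the endpoints are averaged. Let $\dot W$ be the Gaussian noise with covariance $|t-s|^{2H-2}$.

\begin{theorem}\label{thm2}
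Assume (A). The functions $h_c$ and $\xi=\xi(\beta)$ of Theorem \ref{thm1} can be chosen so that the following also holds. Let $\hat h\in\bR$ and $h=h_c(\beta)+\hat h\beta\xi^{-\al}$. As $\beta\to0$,
\[
\cZ_\beta:=\xi^{-1-\al}\sum_{a\le b}Z_\beta^{\omega,h}(a,b)\,\delta_{(a/\xi,b/\xi)}\overset{(d)}\longrightarrow\cZ^{\hat h}
\]
in the vague topology on $\bR^2$, jointly with $\xi^{-H}\sum_n\omega_n\delta_{n/\xi}\to\dot W$. The limit is a measurable function of $\dot W$ and is carried by $\{s<t\}$. For each $T>0$, the variable $\cZ^{\hat h}([0,T]^2)$ is a.s.\ finite and its law has unbounded support.
\end{theorem}

\begin{remark}
The centering at $h_c$ is necessary. By monotonicity in $h$, for $\hat\beta<1$ the partition function tends to $0$ if $N^\al(h_N-h_c)\to-\infty$, and to $\infty$ if $N^\al(h_N-h_c)\to+\infty$. We do not treat $N\gg\xi(\beta)$, or slowly varying functions $L$ that violate (A).
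\end{remark}

A direct moment method is not available: the path visiting every site gives $\bE Z_{N,\beta_N}^{\omega,h_N}\ge\exp(c\beta_N^2N^{2H}-CN)$. We therefore discard paths that are too dense at some scale, and build the others by merging clusters in order of gap size. This gives an exact recursion for the annealed model. Its coupling constant $g$ at scale $\ell$ approximately solves $\dd g/\dd\log\ell=g^2/\beta_*^2$, and $\xi$ is the scale at which $g$ reaches a small fixed value.

Several ideas are classical. The tuning of a relevant parameter goes back to \cite{BS73}, continuum limits along asymptotically free flows were built in \cite{GK85}, and contraction after subtracting a Taylor polynomial is standard in renormalization \cite{BBS}. The truncated second moment argument follows \cite{Bere}, and Case (2) uses a change of measure in the spirit of \cite{GLT}.

\begin{notations}
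We fix, in this order, a small $\lambda>0$, a large $\Lambda$ and a large integer $k_0$, and then take $\beta$ small. Constants $C_0$ do not depend on $\Lambda$, whereas $C,c$ may. None depends on $k_0$, $k$, $\beta$ or $\xi$, unless stated otherwise. We write $P[F]$ for the integral of $F$ against a measure $P$, and $e^{\diamond Y}=e^{Y-\bE Y^2/2}$ for a centered Gaussian $Y$.
\end{notations}

Section \ref{s:pre} analyzes the recursion. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s:free} and \ref{s:crit}. Appendix \ref{s:app} contains estimates for a single cluster.

\section{Preliminaries on clusters and renormalization}\label{s:pre}

\subsection{Clusters}

A \emph{path} is a finite non-empty set $A\subset\bZ$, with cardinality $|A|$ and diameter $D(A)$. Its \emph{gaps} are the differences between consecutive points. Let $K(A)$ be the product of $K$ over the gaps. We write $V(A)=\sum_{a\in A}V(a)$ for a function $V$ on $\bZ$, and
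\[
\sw(A):=K(A)e^{\beta\omega(A)+h|A|},\qquad \langle A,A'\rangle:=\sum_{a\in A,\,a'\in A'}\gamma(a-a').
\]
To obtain continuity in the scale, we give each gap $s$ a \emph{label}, uniform on $(s,s+1)$. Sums over paths include the integration over labels. Let $Q(\ell)$ be the probability that the label of $\tau_1$ exceeds $\ell$. Then $Q(1)=1$ and $Q(\ell)\sim L_\infty\ell^{-\al}/\al$.

Given $\xi\ge1$, put $\ell_k=\max(1,\xi\Lambda^{k_0-k})$ for $k\ge k_0$, and let $J$ be the first $k$ with $\ell_k=1$. Thus larger $k$ means smaller scale. A \emph{$k$-cluster} is a path all of whose labels are at most $\ell_k$; a $J$-cluster is a single point. Cutting at the labels above $\ell_k$ splits any path into its $k$-clusters, which are at distance at least $\ell_k/2$ from each other.

Let $\phi(t)=(1+t^2)^{-\al}$, $\e=\al^2/24$ and $T_k=k^{1/2-\e}$. Fix an even integer $p\ge2/\al$ and a smooth $\psi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
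\[
U_k(A):=\Big\|\beta\ell_k^{-\al}\sum_{a\in A}\phi(\cdot-a/\ell_k)\Big\|_{L^p(\bR)},\qquad\chi_k:=\psi(U_k^p/T_k^p).
\]
The function inside the norm is bounded by $CU_k$. Moreover $U_k$ is subadditive, $U_k\le C\beta\ell_k^{-\al}|A|$ and $U_k\le CU_{k+1}$. In particular $\chi_k=1$ on single points, and we can fix $C_1\ge2$ such that $\chi_{k+1}(A)>0$ implies $U_k(A)\le(C_1-1)T_k$.

Let $X_k(A)$ be the product of $\chi_i(B)$ over all $i\ge k$ and all $i$-clusters $B$ of $A$. An interval of length $\ell_k$ meets at most three $k$-clusters, so
\begin{equation}\label{e:thin}
X_k(A)>0\quad\Longrightarrow\quad\sup_a\beta\ell_k^{-\al}|A\cap[a,a+\ell_k]|\le CT_k .
\end{equation}
On $k$-clusters with $\min A=0$, define $\nu_k(A):=\bE[\sw(A)]X_k(A)$ and
\[
z_k:=\nu_k[1],\quad P_k:=\frac{\nu_k}{z_k},\quad m_k:=P_k[|A|],\quad r_k:=\frac1{z_kQ(\ell_k)}-1,\quad g_k:=\Big(\frac{\beta m_k}{z_k}\Big)^2 .
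\]
For $\beta>0$, the cutoff $\chi_k$ bounds $|A|$, so the sums are finite. We also set $x_k=|A|/m_k$ and $\|A\|_k=x_k+D/\ell_k$. The \emph{homogeneous system} $\beta=h=0$ is marked by a superscript $0$. It has $z_k^0=m_k^0=1/Q(\ell_k)$ and $r_k^0=g_k^0=0$, and we read $\beta^2/g_k$ as $1$ for it.

We work under the following condition, which will be verified in Proposition \ref{p:flow}:
\begin{equation}\tag{B}
r_{k_0}=0,\qquad |r_k|\le1/\Lambda\quad\text{and}\quad g_k\le3/k\quad\text{for }k_0\le k\le J .
\end{equation}
For $k<J$, let $q_k=Q(\ell_k)/Q(\ell_{k+1})$ and
\[
\theta_k:=1-z_{k+1}\big(Q(\ell_{k+1})-Q(\ell_k)\big)=\frac{q_k+r_{k+1}}{1+r_{k+1}}\in[q_k/2,2q_k].
\]
Let $\bar P_k$ be the law of the following $k$-cluster. Choose $\sn\ge1$ with probability $\theta_k(1-\theta_k)^{\sn-1}$. Join $\sn$ independent subclusters of law $P_{k+1}$ by independent \emph{new gaps}, distributed as $\tau_1$ given that its label is in $(\ell_{k+1},\ell_k]$. A new gap is at most $\ell_k$ and takes each value with probability at most $C/\ell_k$.

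Let $I_k=\beta^2\sum\gamma(a'-a)$, summed over $a<a'$ in different subclusters. Computing the Gaussian expectation gives
\begin{equation}\label{e:nu}
\nu_k=\theta_k^{-1}z_{k+1}\,e^{I_k}\chi_k\,\bar P_k .
\end{equation}
Put $\bar x=\theta_k|A|/m_{k+1}$, which has $\bar P_k$-mean one, $\cN_k=\bar P_k[e^{I_k}\chi_k]$ and $\cM_k=\bar P_k[\bar xe^{I_k}\chi_k]$. Then
\begin{equation}\label{e:rec}
m_k=\frac{m_{k+1}\cM_k}{\theta_k\cN_k},\qquad r_{k+1}=q_k\big((1+r_k)\cN_k-1\big),\qquad g_k=g_{k+1}\frac{\cM_k^2}{\cN_k^4}.
\end{equation}
Finally, let $b_k:=2\bar P_k[(\bar x-2)I_k]/g_{k+1}$.

\begin{lemma}\label{l:step}
Under (B), the following hold for $k_0\le k<J$.
\begin{enumerate}
\item[(a)] $\bar P_k[e^{10\lambda\|A\|_k}]\le2$, $P_k\le2e^{\lambda x_k}\bar P_k$, and $P_k[e^{9\lambda\|A\|_k}]\le4$.
\item[(b)] If $U_k\le C_1T_k$, then $|I_k|\le C\min(g_kx_k^2,k^{-\e}x_k)$.
\item[(c)] $\cN_k-1$, $\cM_k-1$, $r_k$ and $r_{k+1}$ are $O(g_k)$, and $|b_k|\le C$. For $\beta>0$, we have $g_{k+1}^{-1}-g_k^{-1}=b_k+O(g_k)$.
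\end{enumerate}
\end{lemma}

\begin{proof}
The last bound in (a) is trivial at level $J$. Assume it at level $k+1$, and write $\theta=\theta_k$, $g=g_{k+1}$. If $k+1<J$, then $\theta\asymp\Lambda^{-\al}$, and
\[
\mathsf a:=P_{k+1}\big[e^{10\lambda(2\theta x_{k+1}+D/\ell_k)}\big]\le1+20\lambda\theta+C_0(\Lambda^{-1}+\theta^2)\le1+40\lambda\theta .
\]
For single points the final bound is immediate. For a new gap $s$, we have $(1-\theta)E[s/\ell_k]\le C_K\theta$, where $C_K$ depends only on $K$. Hence, for small $\lambda$,
\begin{equation}\label{e:geo}
(1-\theta)\,\mathsf a\,E[e^{10\lambda s/\ell_k}]\le1-\tfrac34\theta,\qquad\mathsf a\le\tfrac32 .
\end{equation}
Summing over $\sn$ gives $\bar P_k[e^{10\lambda(2\bar x+D/\ell_k)}]\le2$.

Let $y=\beta\ell_k^{-\al}|A|\le C\sqrt g\,\bar x$. For points in different subclusters, $|\gamma(a-a')|\le C\ell_k^{-2\al}\phi((a-a')/\ell_k)$. Thus $|I_k|\le CyU_k\le Cy^2$. Since $\sqrt g\,T_k\le2k^{-\e}$, this is (b) with $g,\bar x$ in place of $g_k,x_k$. Using also $1-\chi_k\le Cy^4$, we obtain
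\[
|e^{I_k}\chi_k-1-I_k|\le Cg^2e^{\lambda\bar x}.
\]
So $\cN_k=1+\bar P_k[I_k]+O(g^2)$ and $\cM_k=1+\bar P_k[\bar xI_k]+O(g^2)$. By \eqref{e:rec}, $x_k/\bar x$ and $g_k/g$ are $1+O(g)$. All claims follow except the bound on $r$. For that, use $r_{k_0}=0$ and $|r_{k+1}|\le q_k(2|r_k|+Cg_k)$, where $g_k\le2g_{k+1}$, and $q_k\le\frac18$ unless $k+1=J$.
\end{proof}

It follows that $m_k/m_{k+1}\le C_0\Lambda^\al$, and that
\begin{equation}\label{e:m}
\beta m_k\ell_k^{-\al}\asymp\sqrt{g_k},\qquad m_i/m_k\le C\Lambda^{-\al(i-k)/2}\le C4^{k-i}\quad(k\le i\le J).
\end{equation}

\subsection{Comparison of two systems}

A \emph{word} is a vector $w=(y_0,s_1,y_1,\dots,s_j,y_j)$, $j\ge0$, of non-negative masses $y_i$ and gaps $s_i$. Let $|w|$ be the sum of its entries and $x(w)=\sum_iy_i$. We encode a $k$-cluster by giving each point mass $1/m_k$ and dividing its gaps by $\ell_k$. Then $|w|=\|A\|_k$ and $P_k[x]=1$.

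A \emph{test function} $F$ is a function of words that is $C^2$ for each $j$ and is unchanged when three entries $y,0,y'$ are merged into the single mass $y+y'$. Let $\|F\|$ be the supremum of $e^{-\lambda|w|}|\partial F(w)|$ over all words and all partial derivatives $\partial$ of order $0$, $1$ or $2$. Set
\[
d(P,P'):=\sup_{\|F\|\le1}|P[F]-P'[F]|.
\]
For our laws, $d\le8$. If a family of them is Cauchy for $d$, the law of $(D/\ell_k,\,m_k^{-1}\sum_{a\in A}\delta_{a/\ell_k})$ converges weakly. Indeed, it is tight by Lemma \ref{l:step}(a), and its characteristic functional at any $C^2_b$ function is the integral of a test function of finite norm.

\begin{lemma}\label{l:comp}
Consider two systems satisfying (B), possibly homogeneous. Let $d=d(P_{k+1},P'_{k+1})$, $\delta r=|r_{k+1}-r'_{k+1}|$ and $\delta g=|g_{k+1}-g'_{k+1}|$. Up to errors tending to $0$ uniformly as $\min(\ell_k,\ell_k')\to\infty$,
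\begin{align}
|\cN_k-\cN_k'|+|\cM_k-\cM_k'|&\le C\delta g+Ck_0^{-1}(d+\delta r),\label{e:c1}\\
d(P_k,P_k')&\le\tfrac14d+C(\delta r+\delta g),\label{e:c2}\\
|b_k-b_k'|&\le C(d+\delta r).\label{e:c3}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step (1).} Put $\eta=\beta m_{k+1}\ell_k^{-\al}$ and $\vartheta=m_{k+1}/m_k$. Up to $o(1)$, both $\theta_k$ and $\eta^2/g_{k+1}=z_{k+1}^2\ell_k^{-2\al}$ are fixed smooth functions of $r_{k+1}$. The word $w$ of a $k$-cluster is obtained from the words $w_1,\dots,w_\sn$ of its subclusters by multiplying masses by $\vartheta$, dividing gaps by $\Lambda$, and inserting the new gaps. Let $y_i$ be the masses in the $w_c$, and $t_i$ their positions in $w$. Replacing $\gamma(j)$ by $|j|^{-2\al}$ turns $e^{I_k}\chi_k$ into
\[
\Theta=e^{\eta^2\mathcal I}\,\psi\Big(\eta^pT_k^{-p}\int\Big(\sum_iy_i\phi(t-t_i)\Big)^p\dd t\Big),\qquad\mathcal I=\sum y_iy_j|t_i-t_j|^{-2\al},
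\]
where the last sum is over $i<j$ in different subclusters. In that sum $|t_i-t_j|\ge1/(2\Lambda)$. Hence $\mathcal I$ and the integral have polynomially bounded derivatives up to order two. Where $\Theta\ne0$, we have $\eta^2\mathcal I\le\lambda|w|/2$, as in Lemma \ref{l:step}(b). Therefore, for derivatives $\partial$ of order at most two in the entries,
\begin{equation}\label{e:Theta}
|\partial(\Theta-1)|\le C\eta^2e^{\lambda|w|},\qquad|\partial\Theta/\partial(\eta^2)|\le Ce^{\lambda|w|}.
\end{equation}

At a cost $o(1)$, we may thus use $\Theta$ and give the rescaled new gaps their limiting density, proportional to $s^{-1-\al}$ on $(1/\Lambda,1]$. Both systems are then described by the same functional $\Psi(F)=E[F(w)\Theta]$ of the parameters $(P_{k+1},\theta,\vartheta,\eta^2)$. Namely, $\cN_k=\Psi(1)$; $\cM_k=\Psi(x)$ at $\vartheta=\theta$; and $P_k[F]=\Psi(F)/\cN_k$ at $\vartheta=\theta\cN_k/\cM_k$. All these values of $\theta,\vartheta$ are within a factor close to one of $\Lambda^{-\al}$. So \eqref{e:geo} holds for intermediate parameters, and when subclusters of the two systems are mixed.

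\textbf{Step (2).} Let $\|F\|\le1$, and let $\Psi_0$ be $\Psi$ at $\eta=0$. By \eqref{e:geo} and \eqref{e:Theta}, $\Psi(F)$ is $C$-Lipschitz in $(\theta,\vartheta,\eta^2)$. Exchanging the laws of the subclusters one at a time shows also that $(\Psi-\Psi_0)(F)$ is $C\eta^2$-Lipschitz in $(P_{k+1},\theta,\vartheta)$.

We claim that $\Psi_0(F)$ is $C_0\Lambda^{-\al}$-Lipschitz in $P_{k+1}$. Freeze everything except $w_c$, write $F(w)=G(w_c)$, and let $v$ be the sum of the frozen entries of $w$. Since $2\al<1$, the gap derivatives and all second derivatives of $G$ are at most $C_0\Lambda^{-2\al}e^{\lambda v+\lambda|w_c|/2}$. By the merging property, the value $G(0)$ and the mass derivative $G'(0)$ at a word with zero entries depend neither on its length nor on the chosen mass. Taylor's formula gives
\[
\|G-G(0)-G'(0)x\|\le C_0\Lambda^{-2\al}e^{\lambda v}.
\]
The subtracted terms have equal integrals under $P_{k+1}$ and $P'_{k+1}$. Summing over $c$ and $\sn$ costs a factor $C_0/\theta\le C_0\Lambda^\al$ by \eqref{e:geo}, which proves the claim.

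At $\eta=0$ we have $\cN_k=\cM_k=1$, so \eqref{e:c1} follows. It controls $|\vartheta-\vartheta'|$, and \eqref{e:c2} follows once $C_0\Lambda^{-\al}+C/k_0\le\frac14$. The exchange argument applied to $(\bar x-2)\mathcal I$ gives \eqref{e:c3}.
\end{proof}

\subsection{The flow of the coupling constant}

Let $b:=\beta_*^{-2}\log\Lambda$. We may assume $b\ge2$.

\begin{proposition}\label{p:flow}
For small $\beta>0$ there are $\xi=\xi(\beta)$ and $h=h_c(\beta)=O(\beta^2)$ for which (B) holds and $g_{k_0}=1/k_0$. As $\beta\to0$:
\begin{enumerate}
\item[(a)] $d(P_k,P_k^0)\le Cg_k+\epsilon(\ell_k)$, where $\epsilon(\ell)\to0$ as $\ell\to\infty$, and $P_k^0$ is Cauchy as $\ell_k\to\infty$;
\item[(b)] $bJ\sim\beta^{-2}$, so that \eqref{e:xi} holds, and $\beta^2/g_k=k/J+o(1)$ uniformly in $k\le J$;
\item[(c)] for each fixed $k$, $P_k$ is Cauchy, $r_k$ converges, and $g_k$ has a positive limit.
\end{enumerate}
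\end{proposition}

\begin{proof}
\textbf{Step (1): the homogeneous system.} Iterating \eqref{e:c2} shows that $P^0_k$ is Cauchy as $\ell_k\to\infty$. By \eqref{e:c3}, $b_k^0$ converges. To find its limit, put $\mathcal E(A)=\sum_{a<a'}\gamma(a'-a)$ and $S_k=P_k^0[(x_k-2)\mathcal E]$. From $E\sn=1/\theta$ and $E[\sn(\sn-1)]=2(1-\theta)/\theta^2$, the pairs inside a subcluster contribute exactly $S_{k+1}$ to $S_k$. Hence $b_k^0=2(S_k-S_{k+1})$.

Now cut $A$ at $a$ and $a'$. Each of the two outer pieces has total weight $z_k^0$ and mean cardinality $z_k^0$. This gives
\[
S_k=\sum_BK(B)\,\gamma(D(B))\,(|B|-2),
\]
summed over $k$-clusters with $\min B=0$ and $|B|\ge2$. The terms with $D(B)>\ell_k-1$ add up to $O(\ell_k^{-2\al}(z^0_k)^2)=O(1)$. By \eqref{e:u}, the others give
\[
\sum_{j\le\ell_k-1}\gamma(j)\sum_{0<i<j}u(i)u(j-i)\sim c_u^2B(\al,\al)\log\ell_k .
\]
Taking Ces\`aro means, we find $b_k^0\to b$.

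\textbf{Step (2): consequences of (B).} Compare a system satisfying (B) with the homogeneous one at the same scales. Iterating \eqref{e:c2}, with $g_{k+1}\le2g_k$, gives (a). By \eqref{e:c3} and Lemma \ref{l:step}(c),
\begin{equation}\label{e:flow}
|g_{k+1}^{-1}-g_k^{-1}-b|\le Cg_k+\epsilon'(\ell_k),
\end{equation}
where $\epsilon'$ is bounded and vanishes at infinity. If also $g_{k_0}\le1/k_0$, then $1/g_k\ge k-C$. Thus (B) improves to
\begin{equation}\label{e:imp}
g_k\le2/k,\qquad|r_k|\le C/k\le1/(2\Lambda).
\end{equation}

\textbf{Step (3): choice of $\xi$ and $h_c$.} Fix $\beta$. The number $z_{k_0}$ is a non-zero polynomial in $e^h$, with non-negative coefficients and no constant term. So there is a unique $h=h(\xi)$ with $r_{k_0}=0$. Thanks to the labels, $h(\xi)$, $r_k$ and $g_k$ are continuous in $\xi$. Note that
\[
1+r_J=e^{-h-\beta^2\gamma(0)/2},\qquad g_J=\beta^2(1+r_J)^2 .
\]
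At $\xi=1$, (B) holds and $g_{k_0}=\beta^2<1/k_0$. Increase $\xi$ as long as (B) holds and $g_{k_0}<1/k_0$, and let $\xi(\beta)$ be the supremum reached. It is finite because $g_J\le2/J$. The bounds \eqref{e:imp} persist at $\xi(\beta)$. Hence (B) holds slightly beyond it, even if $J$ increases by one, since the levels $k\ge J$ coincide. Therefore $g_{k_0}=1/k_0$ at $\xi(\beta)$.

Set $h_c=h(\xi(\beta))$; then $|r_J|\le Cg_J$ gives $h_c=O(\beta^2)$. Summing \eqref{e:flow} gives $1/g_k\le Ck$, so $J\to\infty$, and $1/g_k=bk+o(J)$. Since $g_J\sim\beta^2$, (b) follows.

\textbf{Step (4): convergence.} Let $\mathsf d_k,\mathsf r_k,\mathsf g_k$ be the upper limits of $d(P_k,P_k')$, $|r_k-r_k'|$, $|g_k-g_k'|$ as $\beta,\beta'\to0$, and let $\mathsf e_k$ be their sum. These sequences are bounded, and $\mathsf r_{k_0}=\mathsf g_{k_0}=0$. By \eqref{e:rec}, \eqref{e:c1} and \eqref{e:c2},
\begin{gather*}
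\mathsf g_{k+1}\le\tfrac32\mathsf g_k+Ck_0^{-1}\mathsf e_{k+1},\qquad
\mathsf r_{k+1}\le\mathsf r_k+C\mathsf g_{k+1}+Ck_0^{-1}\mathsf e_{k+1},\\
\mathsf d_k\le\tfrac14\mathsf d_{k+1}+C(\mathsf r_{k+1}+\mathsf g_{k+1}).
\end{gather*}
In the norm $\|\mathsf e\|=\sup_k2^{-k}\mathsf e_k$, these bound $\|\mathsf g\|$, $\|\mathsf r\|$ and $\|\mathsf d\|$ in turn by $Ck_0^{-1}\|\mathsf e\|$. So $\mathsf e=0$ for large $k_0$. Together with $g_k\ge1/(Ck)$, this proves (c).
\end{proof}

From now on $\xi=\xi(\beta)$, and $\nu_k,P_k,m_k,\dots$ are evaluated at $h_c$. The weight $\sw$ keeps the actual field $h$.

\subsection{Interaction of two paths}

Fix a smooth, even, compactly supported probability density $\varrho$. Let $\bar\gamma(j)=C_2(1+|j|)^{-2\al}$. Since $2\al<1$, we can choose $C_2$ so that $\bar\gamma/2$ dominates $|\gamma|$, and also its convolution with one or two copies of $\ell^{-1}\varrho(\cdot/\ell)$, for every $\ell\ge1$. Given a path $A'$, put
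\[
V_k(a):=\beta^2\sum_{a'\in A':\,|a-a'|\le\ell_k}\bar\gamma(a-a'),\qquad E_k(a):=P_k\big[e^{\lambda\|A\|_k}(e^{V_k(a+A)}-1)\big].
\]

\begin{lemma}\label{l:two}
If $X_k(A')>0$, then $E_k(a)\le\sum_{a'\in A'}\zeta_k(a'-a)$ for a kernel $\zeta_k\ge0$ with
\[
[\zeta_k]_k:=\sum_j\zeta_k(j)(1+|j|/\ell_k)\le C\beta^2m_k\ell_k^{1-2\al}.
\]
\end{lemma}

\begin{proof}
The case $k=J$ is clear. We bound $t_k=[\zeta_k]_k/(\beta^2m_k\ell_k^{1-2\al})$ by downward induction. By \eqref{e:thin} and \eqref{e:m}, $0\le V_k-V_{k+1}\le Ck^{-\e}/m_k\le\lambda/m_k$. Hence
\[
E_k(a)\le2\bar P_k\big[e^{3\lambda\|A\|_k}(e^{V_{k+1}(a+A)}-1)\big]+2\bar P_k\big[e^{3\lambda\|A\|_k}(V_k-V_{k+1})(a+A)\big].
\]
The second term has the required form and contributes at most $C$ to $t_k$.

In the first term, let $v_c$ be the sum of $V_{k+1}$ over the $c$-th subcluster, and write
\[
e^{\sum_cv_c}-1=\sum_c(e^{v_c}-1)\prod_{c'>c}e^{v_{c'}}.
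\]
For a new gap $s$, \eqref{e:thin} gives
\[
\sup_aE[E_{k+1}(a+s)]\le C\ell_k^{-1}[\zeta_{k+1}]_{k+1}\sup_a|A'\cap[a,a+\ell_k]|\le Ct_{k+1}k^{-\e}.
\]
By \eqref{e:geo}, each pair (gap, subcluster) after the $c$-th subcluster therefore contributes a factor at most $1-\frac34\theta_k+Ct_{k+1}k^{-\e}$. If this is at most $1-\theta_k/4$, the sum over all these pairs, with the final factor $\theta_k$, is at most $4$. The $c$-th subcluster contributes at most $2E_{k+1}$, evaluated at its starting point. By \eqref{e:geo} again, the pairs before it act by convolution with a kernel of $[\cdot]_k$-norm at most $C_0/\theta_k$. Since $m_{k+1}\le2\theta_km_k$,
\[
t_k\le C_0(\ell_{k+1}/\ell_k)^{1-2\al}t_{k+1}+C .
\]
The coefficient is at most $\frac12$ unless $k+1=J$. Thus $t_k\le C$, and the smallness used above holds at every step when $k_0$ is large.
\end{proof}

\subsection{Removal of the cutoffs}

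Let $\beta\to0$ and $N\to\infty$ with $N=O(\xi)$. Suppose that
\begin{equation}\label{e:h}
|h-h_c|\,m_k\le C(\ell_k/N)^\al\qquad\text{whenever }\ell_k\le3\Lambda N .
\end{equation}
By \eqref{e:m} and Proposition \ref{p:flow}(b), this holds in the settings of both theorems. For these $k$ and every fixed $t$,
\begin{equation}\label{e:tilt}
\bar P_k[e^{t|h-h_c||A|};D\le2N]\le C_t .
\end{equation}
This follows from Lemma \ref{l:step}(a) if $\ell_k/N$ is small, and from Lemma \ref{l:app}(b) otherwise.

For $A\subset[-N,N]$, set
\[
f(A)=N^{-1-\al}f_1(\min A)f_2(\max A),\qquad f_1=1+N\ind_{\{0\}},\quad f_2(b)=1+N^\al\bar K(N-b).
\]
Let $\mathcal R_j$ be the sum of $f\sw(1-X_j)$ over all paths in $[-N,N]$. Let $\mathcal G_n$ be the sum of $f\sw X_n$ over the $n$-clusters in $[-N,N]$. If $N/\xi\to0$, define $n_N$ by $3N<\ell_{n_N}\le3\Lambda N$.

\begin{lemma}\label{l:cut}
We have $\bE\mathcal G_n\le C$ whenever $\ell_n\le3\Lambda N$. If $N/\xi\to0$, then $\mathcal R_{n_N}\to0$ in probability. If $N\asymp\xi$, then $\lim_{j\to\infty}\limsup_{\beta\to0}\bP(\mathcal R_j>\delta)=0$ for every $\delta>0$.
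\end{lemma}

\begin{proof}
Fix $n$ with $\ell_n\le3\Lambda N$, and let $n\le k<J$. Call a $k$-cluster \emph{borderline} if $T_k<U_k\le C_1T_k$. Let $\mathcal B_k$ be the sum of $f\sw X_{k+1}$ over the borderline $k$-clusters in $[-N,N]$. On such clusters, Lemma \ref{l:step}(b) gives
\[
\bE[\sw]X_{k+1}\le2z_ke^{\lambda x_k+|h-h_c||A|}\bar P_k .
\]
Consider the measure $N^{-1-\al}z_kf_1(a)\bar P_k(\dd A)$ on pairs $(a,A)$ with $a+A\subset[-N,N]$. It has bounded mass. The integral of $f_2(a+D)^2$ is bounded too, by $2\al<1$ and, for the extra weight at $a=0$, by Lemma \ref{l:app}(a). H\"older's inequality, \eqref{e:tilt} and Lemma \ref{l:app}(c) now give $\bE\mathcal B_k\le Ce^{-ck^{1+\e}}$. The same argument gives $\bE\mathcal G_n\le C$.

Write $1-X_j=\sum_{k\ge j}(X_{k+1}-X_k)$. If the $k$-th term is positive at $A$, some $k$-cluster of $A$ has $U_k>T_k$. Take the shortest initial run $B$ of its subclusters with $U_k(B)>T_k$. By subadditivity and the choice of $C_1$, $B$ is borderline. Also $X_{k+1}(A)\le X_{k+1}(B)$. Any gap adjacent to $B$ is at least $\ell_{k+1}/2$, so its weight is at most $C\Lambda^{2k}N^{-1-\al}$.

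Let $\mathcal T$ be the sum of $f\sw$ over the $n$-clusters in $[-N,N]$. Sum separately over $B$ and the possibly empty paths on either side, using $f_1,f_2\ge1$. For $j\ge n$, we obtain
\begin{equation}\label{e:quad}
\sum_{n\text{-clusters}}f\sw(1-X_j)\le\epsilon_j(1+\mathcal T)^2,\qquad\epsilon_j:=C\sum_{k\ge j}\Lambda^{4k}\mathcal B_k .
\end{equation}
Here $\bE\epsilon_j\to0$ as $j\to\infty$, uniformly in $\beta$.

The paths on either side of $B$ have fewer points than $A$. Hence, if $\mathcal T_i$ is the part of $\mathcal T$ with at most $i$ points, then $\mathcal T_{i+1}\le\mathcal G_n+\epsilon_n(1+\mathcal T_i)^2$. By induction, $\mathcal T\le1+\mathcal G_n$ on the event $\{\epsilon_n(2+\mathcal G_n)^2\le1\}$. The probability of this event tends to one as $n\to\infty$.

If $N/\xi\to0$, take $n=n_N\to\infty$. Every path in $[-N,N]$ is an $n$-cluster, so \eqref{e:quad} proves the claim. If $N\asymp\xi$ and $n$ is fixed, a path has at most $C_n$ $n$-clusters, joined by gaps of weight at most $C_nN^{-1-\al}$. Thus $\mathcal R_j\le C_n\epsilon_j(1+\mathcal T)^{C_n}$. Let $j\to\infty$ and then $n\to\infty$.
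\end{proof}

\section{The free partition function}\label{s:free}

\subsection{Decomposition around the origin}

Fix a level $n$, and let $\Sigma=\sum_{k=n}^{J-1}g_k$. Define a law $\hat P$ on $n$-clusters $A=A^n$ as follows. Start from $A^J=B_J=\{0\}$. For $k=J-1,\dots,n$, obtain $A^k$ by appending to $A^{k+1}$ a number $\sn_k-1$ of pairs (new gap, subcluster), sampled as under $\bar P_k$. The steps are independent. Let $B_k=A^k\setminus A^{k+1}$ and $\Delta_k=D(A^k)-D(A^{k+1})$. The variables $v_k=1+|B_k|/m_k$ and $\Delta_k/\ell_k$ have uniformly bounded exponential moments of order $\lambda$. By \eqref{e:nu},
\[
\mathcal D:=\frac{\dd P_n}{\dd\hat P}=\prod_{k=n}^{J-1}\cN_k^{-1}e^{I_k(A^k)}\chi_k(A^k).
\]

\begin{lemma}\label{l:dens}
$\hat P[\mathcal D^2]\le e^{C\Sigma}$.
\end{lemma}

\begin{proof}
By \eqref{e:m}, $x_k(A^k)\le C\sum_{i\ge k}4^{k-i}v_i\le C\max_{i\ge k}2^{k-i}v_i$. Since $g_k\le2^{i-k}g_i$, Lemma \ref{l:step}(b) gives
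\[
\sum_k|I_k(A^k)|\le C\sum_i\min(g_iv_i^2,k_0^{-\e}v_i)\qquad\text{on }\{\mathcal D>0\}.
\]
The $v_i$ are independent, and $\hat P[e^{2C\min(g_iv_i^2,k_0^{-\e}v_i)}]\le1+C'g_i$. Finally, $\cN_k=1+O(g_k)$.
\end{proof}

Set $\rho_k(A)=m_k^{-1}\sum_{a\in A}\phi(a/\ell_k)$ and
\[
R(A)=\sum_{k=n}^{J-1}g_k\big[\sn_k^2(1+D(A^k)/\ell_k)^2+\rho_k(A)^2\big].
\]

\begin{lemma}\label{l:exp}
We have $\hat P[R]\le C\Sigma$. If $X_n(A')>0$, $D(A')\le\ell_n$ and $R(A')\le M$, then
\[
\hat P\big[e^{2\beta^2|\langle A,A'\rangle|};R(A)\le M\big]\le Ce^{CM}.
\]
\end{lemma}

\begin{proof}
Since $B_i$ lies beyond $\ell_{i+1}/2$, we have $\rho_k\le x_k(A^k)+C\sum_{i<k}(C_0\Lambda^{-\al})^{k-i}v_i$. This gives the first claim.

Let $V(a)=\beta^2\sum_{a'\in A'}\bar\gamma(a-a')$. Summing \eqref{e:thin} over the levels $n,\dots,k$ gives $V-V_{k+1}\le C\beta\ell_k^{-\al}T_k\le\lambda/m_{k+1}$. In particular, $V(0)\le1$. Consider a pair $(s,B)$ appended at position $a\ge0$ during step $k$. By Lemma \ref{l:two} and the inequality $\phi(t-t')\le C\phi(t)(1+|t'|)$,
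\begin{align*}
E[e^{V(a+s+B)}]-1&\le E[E_{k+1}(a+s)]+E\big[e^{\lambda x_{k+1}(B)}(V-V_{k+1})(a+s+B)\big]\\
&\le C\beta^2m_k\ell_k^{-2\al}\sum_{a'\in A'}\phi\Big(\frac{a'-a}{\ell_k}\Big)\le Cg_k(1+a/\ell_k)\rho_k(A').
\end{align*}
Let $S$ be the sum of the last expression over all appended pairs. Successive conditioning gives $\hat P[e^{V(A)-V(0)-S}]\le1$. It remains to note that $S\le C(R(A)+R(A'))$ and $2\beta^2|\langle A,A'\rangle|\le V(A)$.
\end{proof}

\begin{lemma}\label{l:lln}
In Case (1), with $n=n_N$, the sum $\Sigma$ is bounded and $\beta^2\langle A,A'\rangle\to\sigma_{\hat\beta}^2$ in $L^1(\hat P^{\otimes2})$.
\end{lemma}

\begin{proof}
Here $n/J\to1-\hat\beta^2$. By Proposition \ref{p:flow}(b), $g_k\sim1/(bk)$ uniformly for $n\le k\le J$. Thus $\Sigma\to-b^{-1}\log(1-\hat\beta^2)$ and $\sum_kg_k^2\to0$.

Write $\beta^2\langle A,A'\rangle=\sum_kO_k$, where $O_k=\beta^2\sum_{i\wedge i'=k}\langle B_i,B'_{i'}\rangle$. We have $\hat P[|B_k|]\le Cm_k$. Averaging over the first gap of step $k$ also gives $\hat P(a\in B_k)\le Cm_k/\ell_k$. Hence, for $i\ge k$,
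\[
\beta^2\hat P^{\otimes2}\Big[\sum_{a\in B_k,\,a'\in B_i'}\bar\gamma(a-a')\Big]\le Cg_k4^{k-i}.
\]
Restricting to $|a-a'|\le\ell_k/M$ gains a factor $M^{2\al-1}$ when $\ell_k\ge M$. In particular, the levels with bounded $\ell_k$ are negligible.

Define $O_k^M$ by making three changes to $O_k$. Keep only $i,i'\le k+M$. Replace $\gamma(j)$ by $\max(|j|,\ell_k/M)^{-2\al}$. Translate the retained pieces of $A$ by $-D(A^{k+M+1})$, and likewise for $A'$. The last change costs at most $CM^2\Lambda^{-M}g_k$ in $L^1$. Thus $\|O_k-O_k^M\|_{L^1}\le\delta_Mg_k$ for large $\ell_k$, where $\delta_M\to0$.

The variables $O_k^M$ are $M$-dependent, with second moments at most $C_Mg_k^2$. So the variance of their sum tends to zero. Each $O_k^M/g_k$ is a continuous function, of quadratic growth, of the rescaled pieces added in steps $k,\dots,k+M$. By Proposition \ref{p:flow}(a) and $r_k\to0$, its mean converges as $\beta\to0$ and $\ell_k\to\infty$, to the same limit as in the homogeneous system. Letting $M\to\infty$, we find a constant $\kappa$, common to both systems, such that $\hat P^{\otimes2}[O_k]/g_k\to\kappa$. Moreover, $\sum_kO_k-\kappa\Sigma\to0$ in $L^1$.

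In the homogeneous system, $\hat P(a\in A)\le u(a)$, with equality for $a\le\ell_n-1$. Also $\hat P[|A|]\le C\ell_n^\al$ and $\sum_{a'}u(a')|\gamma(a-a')|\le Ca^{-\al}$. Therefore
\[
\hat P^{\otimes2}[\langle A,A'\rangle]=\sum_{a,a'\le\ell_n-1}u(a)u(a')\gamma(a-a')+O(1)\sim2c_u^2B(\al,1-2\al)\log\ell_n .
\]
Hence $\kappa=2c_u^2B(\al,1-2\al)\log\Lambda$. By the reflection formula,
\[
\frac\kappa b=\frac{B(\al,1-2\al)}{B(\al,\al)}=\frac{\sin(\pi\al)}{\sin(2\pi\al)}=\frac1{2\cos(\pi\al)}.\qedhere
\]
\end{proof}

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Up to the factor $e^{-\beta\omega_0-h}\to1$, the partition function is the sum of $\sw(A)\bar K(N-D)$ over paths $A\subset[0,N]$ containing $0$. For such paths $\bar K(N-D)\le f(A)$, so inserting $X_n$ changes the sum by at most $\mathcal R_n$. The paths that form a single $n$-cluster then contribute
\begin{equation}\label{e:F}
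P_n[Fe^{\diamond\beta\omega(A)}],\qquad F:=z_n\bar K(N-D)\ind_{\{D\le N\}}e^{(h-h_c)|A|}.
\end{equation}
If $\ell_n\le3\Lambda N$, then $F$ is bounded in $L^{3/2}(P_n)$, by Lemma \ref{l:app}(a), \eqref{e:tilt} and H\"older's inequality.

\textbf{Case (1):} Take $n=n_N$. By Lemma \ref{l:cut}, it suffices to study \eqref{e:F}. We first find its mean. We have $d(P_n,P_n^0)\to0$, $z_n\sim z_n^0$, and
\[
m_n=z_n\sqrt{g_n}/\beta\sim m_n^0(1-\hat\beta^2)^{-1/2}.
\]
Pass to a subsequence along which $N/\ell_n$ converges. By Lemma \ref{l:app}(a), the limit law of $D/N$ has no atom at $1$. By uniform integrability, $P_n[F]$ has the same limit as the homogeneous partition function with field $h'=(h-h_c)(1-\hat\beta^2)^{-1/2}$. Expanding $\prod_{a=1}^N(1+(e^{h'}-1)\ind_{\{a\in\tau\}})$ and using \eqref{e:u}, we find that this limit is $\mathsf E_\al(C_\al\Gamma(\al)\hat h(1-\hat\beta^2)^{-1/2})$.

Let $\pi$ be the restriction of $FP_n=F\mathcal D\hat P$ to $\{R\le M,\ F\mathcal D\le M\}$. The complement of this event has $\hat P$-probability at most $C/M$. By Lemma \ref{l:dens} and H\"older's inequality, its contribution to \eqref{e:F} has mean at most $CM^{-1/6}$.

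Put $Y=\beta\sum_a\hat P(a\in A)\omega_a$. By Lemma \ref{l:lln}, $\bE Y^2\to\sigma_{\hat\beta}^2$, and $\bE[\beta\omega(A)Y]\to\sigma_{\hat\beta}^2$ in $L^1(\hat P)$. We have
\[
\bE\Big[\big(\pi[e^{\diamond\beta\omega(A)}]-\pi[1]e^{\diamond Y}\big)^2\Big]
=\pi^{\otimes2}[e^{\beta^2\langle A,A'\rangle}]-2\pi[1]\,\pi[e^{\bE[\beta\omega(A)Y]}]+\pi[1]^2e^{\bE Y^2}.
\]
By Lemmas \ref{l:exp} and \ref{l:lln}, the first term is $\pi[1]^2e^{\sigma_{\hat\beta}^2}+o(1)$, and so is the last. Also $\pi[e^{\bE[\beta\omega(A)Y]}]\ge\pi[1]e^{\sigma_{\hat\beta}^2}-o(1)$. Hence the expression tends to zero. Letting $M\to\infty$, we conclude that \eqref{e:F} equals $P_n[F]e^{\diamond Y}+o(1)$ in $L^1$. This proves Case (1).

\textbf{Case (2):} Along subsequences, either $N/\xi\to0$ and we take $n=n_N$, or $N\asymp\xi$ and we take $n$ large and fixed. In both situations $n/J\to0$, so $\Sigma\to\infty$. We claim that $P_n[e^{\diamond\beta\omega(A)}]\to0$ in probability.

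Let $Y_k=\ell_k^{\al-1}\sum_{|a|\le\ell_k}\omega_a$. Then $|\bE Y_kY_i|\le C\Lambda^{-\al|k-i|}$. If $\ell_k$ exceeds a suitable constant, then $\sum_{|a|\le\ell_k}\gamma(a-a')\ge c\ell_k^{1-2\al}\phi(a'/\ell_k)$ for all $a'$, and hence
\begin{equation}\label{e:pos}
\bE[\beta\omega(A)Y_k]\ge c\sqrt{g_k}\,\rho_k(A).
\end{equation}
Let $Y=\sum_k\sqrt{g_k}Y_k$, summed over these $k\ge n$. Then $\bE Y^2\le C\Sigma$.

By the Paley--Zygmund inequality, $\hat P(|B_k|\ge m_k/4)\ge c$ for these $k$. For every $M$,
\[
\rho_k\ge\tfrac14\phi(M)\Big(\ind_{\{|B_k|\ge m_k/4\}}-\frac{D(A^k)}{M\ell_k}\Big),\qquad\sum_kg_k\frac{D(A^k)}{\ell_k}\le C\sum_{k=n}^{J-1}g_k\frac{\Delta_k}{\ell_k}.
\]
Fixing $M$ large, we get $\bE[\beta\omega(A)Y]\ge c\sum_kg_k\Xi_k$. Here the $\Xi_k$ are independent under $\hat P$ and have uniformly exponential tails, and all but boundedly many have mean at least $c$. Since $g_k\le3/k_0$, Chernoff's bound with a small multiple of $k_0$ as parameter gives
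\[
\hat P\big(\bE[\beta\omega(A)Y]\le c'\Sigma\big)\le Ce^{-ck_0\Sigma}.
\]
By Lemma \ref{l:dens} and the Cauchy--Schwarz inequality, this event also has vanishing $P_n$-probability when $k_0$ is large. Weighting $\bP$ by $e^{\diamond\beta\omega(A)}$ shifts $Y$ by $\bE[\beta\omega(A)Y]$. Therefore
\[
\bE\big[P_n[e^{\diamond\beta\omega(A)}];Y\le c'\Sigma/2\big]\to0 .
\]
Since $\bP(Y>c'\Sigma/2)\to0$, the claim follows.

By truncation, $P_n[F'e^{\diamond\beta\omega(A)}]\to0$ in probability for every uniformly integrable family $F'$. This covers \eqref{e:F}. Paths with several $n$-clusters occur only when $n$ is fixed. Separating the first cluster bounds their contribution by
\[
C_nP_n[e^{\lambda x_n}e^{\diamond\beta\omega(A)}](1+\mathcal G_n)^{C_n},
\]
which also tends to zero in probability. Lemma \ref{l:cut} completes the proof.
\end{proof}

\section{The critical window}\label{s:crit}

Let $h=h_c+\hat h\beta\xi^{-\al}$. The partial sums of $\omega$, with time scaled by $\xi$ and values by $\xi^H$, converge in law to $W$, locally uniformly. Indeed, their covariances converge and Kolmogorov's criterion applies. By Skorokhod's representation, we may assume that this convergence is almost sure along a given sequence $\beta\to0$. With $\varrho_\delta=\delta^{-1}\varrho(\cdot/\delta)$, summation by parts gives
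\[
\omega^\delta(t):=\xi^{-H}\sum_a\varrho_\delta(t-a/\xi)\,\omega_a\longrightarrow(\varrho_\delta*\dot W)(t)\quad\text{locally uniformly.}
\]
We first treat the contribution of a single cluster,
\[
\mathcal C_k:=\xi^{-1-\al}\sum_{A\ k\text{-cluster}}\sw(A)X_k(A)\,\delta_{(\min A/\xi,\,\max A/\xi)}.
\]

\begin{proposition}\label{p:gmc}
For fixed $k$ and $\varphi\in C_c(\bR^2)$, the variables $\mathcal C_k[\varphi]$ are bounded in $L^2$ and converge in probability. The limit is a function of $\dot W$ that does not depend on the sequence $\beta\to0$.
\end{proposition}

\begin{proof}
Assume $\varphi\ge0$. Constants may now depend on $k$ and $\varphi$. Let $\mu_A=\beta\xi^{-\al}\sum_{a\in A}\delta_{a/\xi}$. Then $\mathcal C_k[\varphi]=\pi[e^{\diamond\beta\omega(A)}]$, where
\[
\pi(A):=\xi^{-1-\al}z_k\,\varphi(\min A/\xi,\max A/\xi)\,e^{\hat h\mu_A(\bR)}P_k(A-\min A).
\]
By \eqref{e:thin}, the measures $\mu_A$ charged by $\pi$ have bounded mass and support, so they lie in a fixed compact set. By Proposition \ref{p:flow}(c), $z_k\xi^{-\al}$ and $\beta m_k\xi^{-\al}$ have positive limits, and the image of $\pi$ under $A\mapsto\mu_A$ converges weakly. The covariance of $\omega^\delta$ converges locally uniformly. Hence, for fixed $\delta$, the variable $\pi[e^{\diamond\mu_A[\omega^\delta]}]$ converges a.s.\ to a function of $\dot W$.

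It remains to show that this variable approximates $\mathcal C_k[\varphi]$. Their squared $L^2$ distance is
\begin{equation}\label{e:L2}
\pi^{\otimes2}[e^{G_0}-2e^{G_1}+e^{G_2}],
\end{equation}
where $G_i$ is $\beta^2\langle A,A'\rangle$ with $\gamma$ replaced by its $i$-fold mollification $\gamma_i$ at scale $\delta\xi$. We have $2|G_i|\le V_k(A)+C$, because the pairs at distance above $\ell_k$ contribute a bounded amount. Summing Lemma \ref{l:two} over the starting point of $A$ gives
\begin{equation}\label{e:ui}
\pi[e^{2|G_i|}]\le C+C\xi^{-1}|A'|\,\beta^2m_k\ell_k^{1-2\al}\le C
\end{equation}
for every $A'$ charged by $\pi$. This proves the $L^2$ bound.

Next, $\pi(a\in A)\le Cm_k/\xi\le C\xi^{\al-1}/\beta$, so
\[
\pi^{\otimes2}[|G_i-G_0|]\le C\xi^{2\al-1}\sum_{|j|\le C\xi}|\gamma_i(j)-\gamma(j)|.
\]
This tends to zero as $\beta\to0$ and then $\delta\to0$, since $|t|^{-2\al}$ is locally integrable. By \eqref{e:ui}, so does \eqref{e:L2}.
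\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\cZ_{\beta,k}$ be $\cZ_\beta$ with $X_k$ inserted in the weight of each path. Decompose a path into its $k$-clusters. Then $\cZ_{\beta,k}[\varphi]$ is a sum of boundedly many terms
\[
\int\varphi(s_1,t_j)\prod_{i=1}^{j-1}\mathcal K_\beta(s_{i+1}-t_i)\prod_{i=1}^j\mathcal C_k(\dd s_i,\dd t_i).
\]
The kernels $\mathcal K_\beta$ are uniformly bounded. Away from $s_*=\Lambda^{k_0-k}$, they converge locally uniformly to $L_\infty s^{-1-\al}\ind_{\{s>s_*\}}$. By \eqref{e:ui} and the Cauchy--Schwarz inequality, the expected $\mathcal C_k^{\otimes2}$-mass of $\{|s'-t-s_*|\le\delta\}$ within a compact set is at most $C(\delta+1/\xi)^{1/2}$. So the discontinuity is negligible. By Proposition \ref{p:gmc}, $\cZ_{\beta,k}$ converges vaguely in probability to a function $\cZ_{0,k}$ of $\dot W$.

Take $N$ to be the integer part of a large multiple of $\xi$. Then $|\cZ_\beta[\varphi]-\cZ_{\beta,k}[\varphi]|\le C\mathcal R_k$, with $C$ independent of $k$. By Lemma \ref{l:cut}, $\cZ_\beta[\varphi]$ is Cauchy in probability. Hence $\cZ_\beta$ converges in probability to a locally finite measure $\cZ^{\hat h}$, which is the increasing limit of the $\cZ_{0,k}$.

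By Lemma \ref{l:app}(a), the expected $\mathcal C_k$-mass of $\{t-s\le\delta\}$ is locally at most $C(\delta+1/\xi)^\al$. The terms with $j\ge2$ stay away from the diagonal. So neither $\cZ_{0,k}$ nor $\cZ^{\hat h}$ charges it.

Finally, take $0\le\varphi\le\ind_{[0,T]^2}$, positive at a point of the diagonal. For large fixed $k$, Lemma \ref{l:step}(a) shows that $\pi[\mu_A(\bR)]$ has a positive limit. By \eqref{e:pos}, for $t>0$,
\[
\bE\big[\mathcal C_k[\varphi]e^{\diamond tY_{k_0}}\big]=\pi\big[e^{t\bE[\beta\omega(A)Y_{k_0}]}\big]\ge ct\,\pi[\mu_A(\bR)]\ge c't .
\]
This passes to the limit $\beta\to0$ by the $L^2$ bound. Since $t$ is arbitrary and the Wick exponential has mean one, the limit of $\mathcal C_k[\varphi]$ is not bounded by any constant. Neither is $\cZ^{\hat h}([0,T]^2)$, which dominates it.
\end{proof}

\appendix
\section{Some estimates for a single cluster}\label{s:app}

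\begin{lemma}\label{l:app}
Under (B), for $k_0\le k<J$, $j\ge1$ and $t>0$:
\begin{enumerate}
\item[(a)] $\nu_k(D=j)+z_k\bar P_k(D=j)\le Cj^{\al-1}$;
\item[(b)] $\bar P_k[e^{tx_k};D\le t\ell_k]\le C_t$;
\item[(c)] $\bar P_k(U_k>T_k)\le Ce^{-ck^{1+\e}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Averaging over the first new gap gives $\bar P_k[e^{\lambda x_k};D=j,\sn\ge2]\le C\ell_k^{-1}e^{-\lambda j/\ell_k}$. On $\{\sn=1\}$, we have $\nu_k\le\nu_{k+1}$ and $z_k\bar P_k=\cN_k\nu_{k+1}$. Hence both quantities are at most
\[
C\sum_{i=k}^{J-1}\ell_i^{\al-1}e^{-\lambda j/\ell_i}\le Cj^{\al-1}.
\]

For (b) and (c), let $n\ge1$ satisfy $k+n<J$, and define
\[
\sigma(A):=\max_{a\le b\text{ in }A}\exp\Big(\frac{\lambda|A\cap[a,b]|}{m_{k+n}}-\frac{C_3(b-a)}{\ell_{k+n}}\Big).
\]
We show that, for a large constant $C_3$,
\begin{equation}\label{e:sig}
\bar P_k[\sigma]\le C^n .
\end{equation}
Put $S_i=P_i[e^{\lambda\|A\|_i}\sigma]$, so that $S_{k+n}\le4$. The maximizing interval in an $i$-cluster meets some number $l\ge1$ of consecutive subclusters, and contains the $l-1$ new gaps between them. Summing out the other subclusters by \eqref{e:geo}, we obtain
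\[
S_i\le2\bar P_i[e^{2\lambda\|A\|_i}\sigma]\le C_4\sum_{l\ge1}S_{i+1}^l\Big(2e^{-C_3\ell_{i+1}/(2\ell_{k+n})}\Big)^{l-1},
\]
where $C_4$ does not depend on $C_3$. Choose $C_3$ so that $16(2C_4)^j\le e^{C_3\Lambda^j/2}$ for all $j\ge0$. By induction, the ratio of the series is at most $\frac12$, and the right-hand side is at most $4(2C_4)^{k+n-i}$. This proves \eqref{e:sig}.

(b) By \eqref{e:m}, there is $n=n(t)$ such that $\lambda m_k/m_{k+n}\ge t$ whenever $k+n<J$. Then $e^{tx_k}\le C_t\sigma$ on $\{D\le t\ell_k\}$, and \eqref{e:sig} applies. If $k+n\ge J$, then $|A|\le t\Lambda^n+1$ on that event.

(c) Let $\mu_j=|A\cap[j\ell_k,(j+1)\ell_k)|/m_k$ and $\mu_*=\max_j\mu_j$. Apply Young's inequality on $\bZ$, with $\mu\in\ell^s$ and $1/s=1-\al/2$. This is allowed because $\al/2+1/p<2\al$, and it gives
\[
U_k\le C\sqrt{g_k}\,\|\mu\|_{\ell^s}\le Ck^{-1/2}x_k^{1-\al/2}\mu_*^{\al/2}.
\]
If $x_k\le k^{1+\e}$ and $\mu_*\le k^{1-\al/4}$, the right-hand side is at most $Ck^{1/2-2\e}<T_k$. The first condition fails with probability at most $2e^{-\lambda k^{1+\e}}$.

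For the second, choose $n$ with $\Lambda^{n-1}<k\le\Lambda^n$. If $k+n\ge J$, then $\ell_k\le\Lambda k$, and \eqref{e:m} gives $\mu_*\le C\ell_k^{1-\al/2}<k^{1-\al/4}$. Otherwise $m_k/m_{k+n}\ge ck^{\al/2}$, so $\mu_*>k^{1-\al/4}$ implies $\log\sigma\ge ck^{1+\al/4}-Ck$. Markov's inequality and \eqref{e:sig} finish the proof.
\end{proof}

\end{document}
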